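\documentclass[aip,jmp,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\begin{document}

\title{Characterization of the Borchers class of the free scalar field
on a globally hyperbolic spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On Minkowski space, the fields that commute with a free field at spacelike
separation are its Wick polynomials (Epstein, 1963). This theorem is
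extended to the free scalar field on every globally hyperbolic spacetime
of dimension at least three, in the representation of any pure quasifree
Hadamard state. No covariance, energy bound or wave front set condition is
imposed on the unknown field.

Every such field is shown to be, near each point, a finite sum of Wick
monomials with distributional coefficients. The dimension of the monomials
is bounded by the scaling dimension of the field. The proof combines a
Peetre theorem for the solutions of a wave equation with a short-distance
estimate on one-particle vectors.

As a consequence, any two fields that are local relative to the free field
are local relative to each other.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

Wick polynomials are the composite fields of quantum field theory on curved
spacetime. The stress-energy tensor is one of them, and the interactions
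and counterterms of perturbation theory are chosen among
them~\cite{BFK,BF,HW}. They commute with the free field $\phi$ at spacelike
separation, a property that causality requires of any interaction. It is
therefore important to know whether other fields have this property.

The set of all such fields is the \emph{Borchers class} of
$\phi$~\cite{Borchers}. On Minkowski space, Epstein proved that it consists
of the Wick polynomials~\cite{Epstein}. His theorem concerns Wightman
fields, and it relies on translation invariance and on the spectrum
condition, neither of which is available on a general spacetime. There,
Wick polynomials were constructed by Brunetti, Fredenhagen and
K\"ohler~\cite{BFK}. As far as we know, the question whether they exhaust
the Borchers class has remained open. We answer it in this paper.

Let $M$ be a globally hyperbolic spacetime of dimension $d$. Let $\phi$ be
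a real free scalar field on $M$, acting on the Fock space $\calH$ of a pure
quasifree Hadamard state with vacuum vector $\Omega$. Let $\calH_0$ be the
span of the vectors $\phi(h_1)\cdots\phi(h_n)\Omega$, where $n\ge0$ and
$h_j\in\calD(M)$.

\begin{dfn}\label{deffield}
A \emph{field} is a linear map $f\mapsto\Psi(f)$ from $\calD(M)$ to
operators $\calH_0\to\calH$, such that $\Psi(f)^*$ is defined on $\calH_0$
and $f\mapsto\langle\Phi,\Psi(f)\Phi'\rangle$ is a distribution for all
$\Phi,\Phi'\in\calH_0$. Two fields $\Psi$ and $\Psi'$ are \emph{relatively
local} if
\begin{equation}\label{rellocal}
\langle\Psi(f)^*\Phi,\Psi'(f')\Phi'\rangle
=\langle\Psi'(f')^*\Phi,\Psi(f)\Phi'\rangle
\qquad(\Phi,\Phi'\in\calH_0)
\end{equation}
whenever the supports of $f$ and $f'$ are spacelike separated.
\end{dfn}

We do not assume that $\Psi(f)$ leaves any domain invariant, nor that
$\Psi$ is local relative to itself.

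In a chart $O$, put $F_{p,r}(x)=r^{-d}F((x-p)/r)$. We say that $\Psi$ has
\emph{dimension at most $\Delta$} on $O$ if
\begin{equation}\label{defdim}
\|\Psi(F_{p,r})\Omega\|=O(r^{-\Delta})\quad\text{as }r\to0,
\end{equation}
for every $p\in O$ and every $F\in\calD(\bbR^d)$. We shall see that,
locally, every field has this property for some $\Delta$. Our main result
is the following.

\begin{thm}\label{main}
Let $d\ge3$ and let $\Psi$ be a field which is local relative to $\phi$.
Then every point of $M$ lies in a chart $O$ on which $\Psi$ is a finite sum
\begin{equation}\label{wickpoly}
\Psi(x)=\sum_{n}\frac1{n!}\sum_{\alpha=(\alpha_1,\dots,\alpha_n)}
c_\alpha(x)\,
\wick{\partial^{\alpha_1}\phi(x)\cdots\partial^{\alpha_n}\phi(x)},
\qquad c_\alpha\in\calD'(O),
\end{equation}
in the sense of sesquilinear forms on $\calH_0$. If $\Psi$ has dimension at
most $\Delta$ on $O$, the sum contains only terms with
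\begin{equation}\label{dimbound}
n\,\frac{d-2}{2}+|\alpha_1|+\dots+|\alpha_n|\le\Delta .
\end{equation}
\end{thm}

We call \emph{Wick polynomial} a field which is locally of the
form~\eqref{wickpoly}. Translation covariant fields on Minkowski space have
smooth matrix elements $\langle\Phi,\Psi(x)\Phi'\rangle$. If we keep this
property as an assumption, the classification is exact.

\begin{cor}\label{smooth}
Let $d\ge3$. The fields which are local relative to $\phi$ and have smooth
matrix elements on $\calH_0$ are precisely the Wick polynomials with smooth
coefficients.
\end{cor}

Our second result is Borchers' transitivity theorem for this class. On
Minkowski space, its usual proof goes through the PCT theorem~\cite{SW}.

\begin{thm}\label{trans}
Let $d\ge3$. Two fields which are local relative to $\phi$ are local
relative to each other. In particular, each of them is local.
\end{thm}

The uniqueness theorems for Wick powers of Hollands and Wald~\cite{HW} and
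of Khavkine, Melati and Moretti~\cite{KM,KMM} answer a different question.
They start from a locally covariant field whose commutator with $\phi$ is
prescribed, so that its degree and its leading term are given, and they
determine the lower terms. Here the commutator is only known to vanish at
spacelike separation, and the existence of a degree has to be proved.

In Section~\ref{setting} we describe the free field and its Wick
polynomials, and we show by examples why the assumptions are needed.
Section~\ref{hadamard} contains the estimates on Hadamard states. In
Section~\ref{peetre} we prove that a local multilinear functional of
solutions depends on a finite jet. Theorem~\ref{main} and
Corollary~\ref{smooth} are proved in Section~\ref{charac}, and
Theorem~\ref{trans} in Section~\ref{transsect}.

\section{The free field and its Wick polynomials}\label{setting}

From now on $d\ge3$. Inner products are antilinear in the first argument,
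and $C$ denotes constants that may change from line to line.

\subsection{The space of solutions}

By the theorem of Bernal and S\'anchez~\cite{BS}, we can write
$M=\bbR\times\Sigma$ with metric $g=-\beta\,dt^2+g_t$, where every slice
$\Sigma_s=\{t=s\}$ is a spacelike Cauchy surface. By a \emph{chart} we mean
a product $O$ of a bounded interval and of a ball which is relatively
compact in a coordinate patch of $\Sigma$. Its coordinates are $x=(t,y)$. A
multi-index is \emph{reduced} if it contains at most one time derivative.
We write $J(A)$ for the union of the causal future and the causal past of
$A$. The relation $x'\in J(x)$ is closed, and $J(A)\cap\Sigma_s$ is compact
when $A$ is.

Let $P=-\Box_g+V$, where $V$ is any real smooth function, and let $\Sol$ be
the space of smooth complex solutions of $Pu=0$. We use the standard theory
of the Cauchy problem~\cite{BGP}. The map
$\rho_s u=(u,\partial_tu)|_{t=s}$ is an isomorphism from $\Sol$ onto
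$C^\infty(\Sigma,\bbC^2)$, whose inverse is denoted by $U_s$. In
particular, finitely many reduced derivatives of a solution can be
prescribed arbitrarily at a point.

Let $E:\calD(M)\to\Sol$ be the advanced minus the retarded propagator. Its
kernel is $P\calD(M)$. Let $\tau$ be compactly supported data, and let
$\theta(t)$ pass smoothly from $1$ to $0$ in a short interval around $s$.
Then
\begin{equation}\label{slice}
U_s\tau=Eh,\qquad h=P(\theta\,U_s\tau).
\end{equation}
The support of $h$ is as close as we like to $\{s\}\times\supp\tau$.
Green's formula reads
\begin{equation}\label{green}
\int_M hu=\sigma(\rho_sEh,\rho_su),\qquad
\sigma(\tau,\tau')=\int_\Sigma(\tau_0\tau_1'-\tau_1\tau_0')\,d\mu_s,
\end{equation}
where $u\in\Sol$ and $\mu_s$ is a smooth positive density.

\subsection{Hadamard representations}

A quasifree state is given by its two-point function
$\lambda\in\calD'(M^2)$. This is a bisolution of positive type such that
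$\lambda(h,h')-\lambda(h',h)=i\int h\,Eh'$. It determines a Hilbert space
$\hh$ and a continuous complex linear map $K:\calD(M)\to\hh$, with dense
range $\hh_0$, such that $\langle K\bar h,Kh'\rangle=\lambda(h,h')$. On the
symmetric Fock space $\calH$ over $\hh$,
\[
\phi(h)=a^*(Kh)+a(K\bar h),
\]
and $\calH_0$ is the algebraic symmetric algebra over $\hh_0$. The state is
\emph{pure} if and only if the image under $K$ of the \emph{real} test
functions is dense in $\hh$~\cite{KW}.

The state is \emph{Hadamard} if $\WF(\lambda)$ consists of the
$(x,k;x',-k')$ such that $(x,k)$ and $(x',k')$ are nonzero null covectors
of positive frequency on the same bicharacteristic~\cite{Rad,SV}. We need
two known facts about such states.
\begin{itemize}
\item[(H1)] A two-point function which is Hadamard near a Cauchy surface is
Hadamard everywhere~\cite{Rad,SV}. This implies that pure quasifree
Hadamard states always exist~\cite{FNW}.
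\item[(H2)] At every point $p$, the scaling limit is the massless
vacuum~\cite{FH,SV}:
\[
r^{d-2}\lambda(p+rx,p+rx')\longrightarrow\lambda_p(x-x')
\quad\text{in }\calD'(\bbR^{2d})\text{ as }r\to0 .
\]
Here $\lambda_p$ is the massless vacuum two-point function of the constant
metric $g(p)$. Its Fourier transform is a positive measure whose support is
one half of the null cone.
\end{itemize}
Property (H2) is proved by Sahlmann and Verch for all $d\ge3$. It does not
depend on the coordinates, because rescaled transition maps converge in
$C^\infty$ to linear maps.

The \emph{wave function} of $\xi\in\hh_0$ is defined by
$\int hu_\xi=\langle K\bar h,\xi\rangle$. If $\xi=Kh'$, then
$u_\xi=\lambda(\cdot,h')$. Since $\WF(\lambda)$ has no element with $k'=0$,
we have $u_\xi\in\Sol$. For real $h$, the commutation relation gives
\begin{equation}\label{real}
u_\zeta+\bar u_\zeta=Eh,\qquad\text{where }\zeta=-iKh .
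\end{equation}

\subsection{Symbols and Wick polynomials}

For $\xi\in\hh_0$, let $e^\xi$ be the formal series
$\sum_n a^*(\xi)^n\Omega/n!$. The \emph{symbol} of a sesquilinear form $A$
on $\calH_0$ is the formal series
\begin{equation}\label{symbol}
e^{-\langle\eta,\xi\rangle}A(e^\eta,e^\xi)
=\sum_{l,m\ge0}\frac1{l!\,m!}A_{l,m}(\eta,\dots,\eta;\xi,\dots,\xi).
\end{equation}
The coefficient $A_{l,m}$ is symmetric and antilinear in its first $l$
arguments, and symmetric and linear in its last $m$ arguments. It is a
finite linear combination of matrix elements of $A$ multiplied by inner
products $\langle\eta_i,\xi_j\rangle$. By polarization, forms and symbols
are in bijection. Note that
\begin{equation}\label{An0}
A_{n,0}(\eta_1,\dots,\eta_n)
=A\big(a^*(\eta_1)\cdots a^*(\eta_n)\Omega,\Omega\big).
\end{equation}

\begin{dfn}
If $T$ is an $n$-linear form on $\Sol$, then $\wick{T(\phi,\dots,\phi)}$ is
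the form on $\calH_0$ whose symbol is
$T(\bar u_\eta+u_\xi,\dots,\bar u_\eta+u_\xi)$.
\end{dfn}

This is the usual normal ordering. It gives a meaning to
Eq.~\eqref{wickpoly} for arbitrary distributions $c_\alpha$, because the
wave functions are smooth. When the $c_\alpha$ are smooth, the resulting
forms define a field~\cite{BFK,BF,HW}. The reason is that the products of
derivatives of $\lambda$ which give the norms $\|\Psi(f)\Phi\|$ exist by
H\"ormander's criterion.

The commutator $D_hA=i[\phi(h),A]$ is the form
\[
(D_hA)(\Phi,\Phi')=iA(\phi(\bar h)\Phi,\Phi')-iA(\Phi,\phi(h)\Phi').
\]
The operators $D_h$ commute with each other, because $[\phi(h),\phi(h')]$
is a scalar. For real $h$ we have
$\phi(h)e^\xi=\langle Kh,\xi\rangle e^\xi
+\partial_\epsilon e^{\xi+\epsilon Kh}|_{\epsilon=0}$. It follows that
$D_h$ differentiates the symbol in the direction $(\zeta,\zeta)$, where
$\zeta=-iKh$. Hence, for real $h_j$ and $\zeta_j=-iKh_j$,
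\begin{equation}\label{multicomm}
(D_{h_1}\cdots D_{h_n}A)(\Omega,\Omega)
=\sum_{I\subset\{1,\dots,n\}}A_{|I|,n-|I|}(\zeta_I;\zeta_{I^c}).
\end{equation}

\subsubsection{Examples}

The degree need not be globally bounded. If the test functions $\chi_n$
have locally finite supports, then $\sum_n\chi_n\wick{\phi^n}$ is a field
which is local relative to $\phi$.

The coefficients need not be smooth, since any distribution times the
identity is such a field. We do not determine which non-smooth coefficients
in Eq.~\eqref{wickpoly} give operators rather than forms.

Purity is needed. In a reducible representation, a bounded non-scalar
operator $B$ in the commutant gives the field $(\int f)B$, which commutes
with $\phi$ everywhere.

Finally, Theorem~\ref{main} is false for $d=2$, where the Wick exponentials
of a massive free field are operator-valued distributions~\cite{Jaffe}.

\subsubsection{Historical remarks}

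Epstein's theorem was found independently by Schroer (see
Ref.~\onlinecite{SW}). The expansion of an operator in terms of its
multiple commutators with a free field, of which Eq.~\eqref{multicomm} is a
version, is a classical tool of that period. A related problem on Minkowski
space is to find the pointlike fields of a net which satisfy polynomial
energy bounds. It was formulated by Fredenhagen and Hertel~\cite{FHe} and
treated for free fields by Bostelmann~\cite{Bostelmann}. These works use
the Hamiltonian, which has no counterpart in our setting.

\section{Properties of Hadamard states}\label{hadamard}

We need to cut off a one-particle vector in space, and to concentrate it
near a point. Both operations rest on a Sobolev estimate. The arguments of
the first two subsections follow the deformation method of Fulling,
Narcowich and Wald~\cite{FNW} and its use by Verch~\cite{Verch}.

In this section we fix a slice, identify it with $\Sigma$, and write $\rho$
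and $U$ without an index.

\subsection{Sobolev estimates}

For real data $\tau\in\calD(\Sigma,\bbR^2)$, put $\kappa\tau=-iKh$, where
$h$ is real and $Eh=U\tau$. The map $\kappa$ is well defined and real
linear. Its range is dense by purity. From Eq.~\eqref{green} we get
\begin{equation}\label{pairing}
\sigma(\tau,\rho u_\xi)=-i\langle\kappa\tau,\xi\rangle
\qquad(\xi\in\hh_0).
\end{equation}
Let $\Pi\tau=\rho u_{\kappa\tau}$ be the data of the positive frequency
part of $U\tau$. For data supported in a fixed compact set,
$\|\cdot\|_\nu$ denotes a norm of $H^\nu\times H^{\nu-1}$.

\begin{lem}\label{sobolev}
Let $\chi\in\calD(\Sigma)$ and $\nu\in\bbR$. For $\tau$ supported in a
fixed compact set,
\[
\|\chi\Pi\tau\|_\nu\le C\|\tau\|_\nu
\qquad\text{and}\qquad
\|\kappa\tau\|\le C\|\tau\|_{1/2}.
\]
\end{lem}

\begin{proof}
By Eq.~\eqref{pairing}, $\|\kappa\tau\|^2=|\sigma(\tau,\Pi\tau)|$. Thus the
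second estimate follows from the first one with $\nu=1/2$.

Up to smooth factors, the kernel of $\Pi$ consists of the Cauchy data of
$\lambda$ in both variables. It is smooth off the diagonal, because
distinct points of $\Sigma$ are not causally related. By a partition of
unity, we may assume that $\chi$ and $\tau$ are supported in a small ball
$B\subset\Sigma$.

Extend $\beta$, $g_t$ and $V$ from a neighborhood of $\overline B$ in $M$
to $\bbR\times\mathbb T^{d-1}$, in such a way that the metric is the
standard flat one and $V=1$ for large $|t|$. Let $\tilde\lambda$ be the
two-point function which is the vacuum in the far past. It is Hadamard by
(H1). On a slice in the far past, its positive frequency projection is
\[
\frac12\begin{pmatrix}1&i\omega^{-1}\\-i\omega&1\end{pmatrix},
\qquad\omega=\Big(1-\sum_j\partial_{y_j}^2\Big)^{1/2},
\]
which is bounded on $H^\nu\times H^{\nu-1}$. The Cauchy evolution and its
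inverse are bounded on this space by the energy estimates. So the operator
$\tilde\Pi$ on the slice containing $B$ is bounded too.

If $B$ is small, its domain of dependence $N$ is common to the two
spacetimes. On $N\times N$, the difference $\lambda-\tilde\lambda$ is
symmetric. In its wave front set, the first covector has positive frequency
and the second has negative frequency. By symmetry this wave front set is
empty. Thus $\Pi-\tilde\Pi$ has a smooth kernel on $B\times B$, and the
first estimate follows.
\end{proof}

\subsection{Cutting off one-particle vectors}

For any $\xi\in\hh$, define real distributional data $\tau_\xi$ by
\begin{equation}\label{tauxi}
\sigma(\tau,\tau_\xi)=2\,\mathrm{Im}\langle\kappa\tau,\xi\rangle
\qquad(\tau\in\calD(\Sigma,\bbR^2)).
\end{equation}
The map $\xi\mapsto\tau_\xi$ is injective by purity. For $\xi\in\hh_0$,
Eq.~\eqref{pairing} shows that $\tau_\xi=\rho(u_\xi+\bar u_\xi)$. By
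Eq.~\eqref{real}, $\tau_{\kappa\tau}=\tau$.

Let $\chi\in\calD(\Sigma)$ be real. Lemma~\ref{sobolev} gives
$|\sigma(\tau,\chi\tau_\xi)|\le C\|\chi\tau\|_{1/2}\|\xi\|$. Since $\sigma$
pairs $H^{1/2}\times H^{-1/2}$ with itself, this implies
$\|\chi\tau_\xi\|_{1/2}\le C\|\xi\|$. The same lemma extends $\kappa$ to
compactly supported data in $H^{1/2}\times H^{-1/2}$. Therefore
\begin{equation}\label{cutoff}
X_\chi\xi=\kappa(\chi\tau_\xi)
\end{equation}
defines a bounded real linear operator on $\hh$, and
$\tau_{X_\chi\xi}=\chi\tau_\xi$.

\begin{lem}\label{oneslot}
Let $T\in\calE'(M)$, and let $\ell:\hh\to\bbC$ be real linear and
continuous. If $\ell(\xi)=T(u_\xi+\bar u_\xi)$ for all $\xi$ in
$\kappa\calD(\Sigma,\bbR^2)$, then the same identity holds for all
$\xi\in\hh_0$.
\end{lem}

\begin{proof}
Take $\chi=1$ near $J(\supp T)\cap\Sigma$. Then $T(U\tau)=T(U(\chi\tau))$
for all smooth data $\tau$. Hence $\ell=\ell\circ X_\chi$ on
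$\kappa\calD(\Sigma,\bbR^2)$, and on all of $\hh$ by density. If
$\xi\in\hh_0$, the data $\chi\tau_\xi$ are smooth and compactly supported,
so that
\[
\ell(\xi)=\ell(\kappa(\chi\tau_\xi))=T(U(\chi\tau_\xi))=T(U\tau_\xi)
=T(u_\xi+\bar u_\xi).\qedhere
\]
\end{proof}

\subsection{Concentrated one-particle vectors}

The next proposition provides wave functions of size one in a ball of
radius $r$, with an arbitrary jet, whose one-particle norm tends to zero
with $r$. This is where we use $d\ge3$. Let $\Gamma_m$ be the set of
reduced multi-indices of length at most $m$.

\begin{prop}\label{jets}
Let $p$ be a point of a chart, and let $m\ge0$. There are a ball
$B_0\subset\bbR^d$ centered at the origin and, for small $r>0$ and
$\gamma,\alpha\in\Gamma_m$, vectors $\eta^\gamma_r\in\hh_0$ and functions
$b^\gamma_{\alpha,r}\in C^\infty(B_0)$, such that:
\begin{enumerate}
\item $\|\eta_r^\gamma\|\le Cr^{(d-2)/2}$;
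\item the $b^\gamma_{\alpha,r}$ are bounded in $C^\infty(B_0)$ as $r\to0$;
\item for $x\in B_0$ and $\alpha,\alpha'\in\Gamma_m$,
\begin{equation}\label{dual}
\sum_{\gamma\in\Gamma_m}b^\gamma_{\alpha,r}(x)\,
(\partial^{\alpha'}\bar u_{\eta_r^\gamma})(p+rx)
=r^{-|\alpha|}\delta_{\alpha\alpha'}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We use the slice through $p$ and take $p$ as the origin of coordinates. For
real $h\in\calD(\bbR^d)$, put
\[
\eta_r=r^{d-2}Kh_{p,r},\qquad v_r(x)=u_{\eta_r}(rx).
\]
Then $\eta_r=i\kappa\tau_r$, where $\tau_r=r^{d-2}\rho Eh_{p,r}$.

Let $P_r$ be the operator $r^2P$ written in the rescaled coordinates. Its
coefficients converge in $C^\infty$ to those of the wave operator of
$g(p)$. On any fixed compact set and for small $r$, the function
$r^{d-2}(Eh_{p,r})(rx)$ is the propagator of $P_r$ applied to $h$. Thus
\[
\tau_r(y)=\big(a_r(y/r),\,r^{-1}a'_r(y/r)\big),
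\]
where $a_r$ and $a_r'$ stay in a bounded subset of $\calD(\bbR^{d-1})$.
Since $|k|^{-1}$ is locally integrable on $\bbR^{d-1}$, a Fourier transform
gives $\|\tau_r\|_\nu\le Cr^{(d-1)/2-\nu}$ for every $\nu\ge1/2$. Take
$\chi=1$ near $p$, supported in the coordinate patch, and write
$\chi\rho u_{\eta_r}=(w_0,w_1)$. By Lemma~\ref{sobolev},
\begin{equation}\label{wbound}
\|\eta_r\|\le Cr^{(d-2)/2},\qquad
\|w_j\|_{H^{\nu-j}}\le Cr^{(d-1)/2-\nu}\quad(j=0,1,\ \nu\ge1/2).
\end{equation}

Let $q\ge0$ be an integer. The Cauchy--Schwarz inequality and
Eq.~\eqref{wbound} with $\nu=1/2$ give
\[
\int_{|k|\le1/r}|k|^q|\hat w_j|\,dk
\le Cr^{(d-2)/2}\Big(\int_{|k|\le1/r}(1+|k|)^{2q+2j-1}dk\Big)^{1/2}
\le Cr^{-q-j},
\]
because $2q+2j+d-2>0$. The integral over $|k|\ge1/r$ has the same bound, as
we see by taking $\nu>q+(d+1)/2$. Hence the derivatives of order $q$ of
$w_j$ are $O(r^{-q-j})$ in the supremum norm.

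This means that the Cauchy data of $v_r$ are bounded in $C^\infty$ on
compact sets. Since $P_rv_r=0$, so is $v_r$ itself. By (H2), $v_r$
converges in $\calD'$ to $v=|\det g(p)|^{1/2}\lambda_p*h$. The convergence
therefore holds in $C^\infty$. By linearity, this conclusion and the bound
on $\|\eta_r\|$ hold for complex $h$ as well.

We claim that the jets $(\partial^\alpha v(0))_{\alpha\in\Gamma_m}$ fill
$\bbC^{\Gamma_m}$ as $h$ varies. Otherwise, a nonzero linear combination of
reduced derivatives would annihilate $\lambda_p$. Its symbol
$Q_0(k)+k_0Q_1(k)$ would vanish on a half cone $k_0=\pm\sqrt{G(k)}$, where
$G$ is a positive definite quadratic form in $d-1\ge2$ variables. But
$\sqrt G$ is not a rational function, so $Q_0=Q_1=0$. This proves the
claim.

Choose $h^\gamma$ such that
$\partial^\alpha v^\gamma(0)=\delta_{\alpha\gamma}$, and let
$\eta_r^\gamma$ be the corresponding vectors. The matrices
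$(\partial^\alpha\bar v_r^\gamma)$ converge in $C^\infty$ to a matrix which
is the identity at the origin. For small $r$, their inverses
$(b^\gamma_{\alpha,r})$ exist on a fixed ball $B_0$ and are bounded in
$C^\infty(B_0)$. Undoing the scaling gives Eq.~\eqref{dual}.
\end{proof}

\section{Peetre theorem for solutions of the wave equation}\label{peetre}

Peetre's theorem states that a local linear operator is a differential
operator~\cite{Peetre}. For local functionals on the space of all smooth
functions, one shows that the derivatives are supported on the thin
diagonal, and one then applies the structure theorem for distributions
supported on a submanifold~\cite{BDF,BDLR}. We use the same two steps.
However, a solution cannot be multiplied by a cutoff function. We cut off
its Cauchy data instead, on a slice that moves with the point at which the
functional is evaluated.

\begin{thm}\label{peetrethm}
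Let $k(f;h_1,\dots,h_n)$ be a distribution on $M^{n+1}$, symmetric in the
$h_j$. Assume that it vanishes if $h_1\in P\calD(M)$, and also if
$\supp h_1\cap J(\supp f)=\emptyset$. Then there are symmetric $n$-linear
forms $T(f;\cdot)$ on $\Sol$, linear in $f$, such that
\[
k(f;h_1,\dots,h_n)=T(f;Eh_1,\dots,Eh_n)
\]
and, on every chart $O$,
\begin{equation}\label{Tlocal}
T(f;u_1,\dots,u_n)=\sum_\alpha\big\langle c_\alpha,\,
f\,\partial^{\alpha_1}u_1\cdots\partial^{\alpha_n}u_n\big\rangle
\qquad(f\in\calD(O)).
\end{equation}
The sum is finite, the $\alpha_j$ are reduced, and $c_\alpha\in\calD'(O)$.
\end{thm}

\begin{proof}
\emph{Data on a fixed slice.}
The value of $k$ depends on $h_j$ only through $Eh_j$. Using
Eq.~\eqref{slice} and the kernel theorem, we define a vector-valued
distribution $S_s$ on $M\times\Sigma^n$ by
\[
S_s(f\otimes\tau_1\otimes\dots\otimes\tau_n)=k(f;h_1,\dots,h_n),
\qquad Eh_j=U_s\tau_j .
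\]
Since $h_j$ can be supported arbitrarily close to
$\{s\}\times\supp\tau_j$,
\begin{equation}\label{suppS}
\supp S_s\subset
\{(x;y_1,\dots,y_n)\ ;\ (s,y_j)\in J(x)\text{ for all }j\}.
\end{equation}
The projection of this set to $M$ is proper. Thus $S_s$ acts continuously
on the space $\mathcal Y$ of smooth maps
$M\times\Sigma^n\to(\bbC^2)^{\otimes n}$ that vanish for $x$ outside a
compact set.

Let $\mathcal X$ be the space of smooth functions $F(x;x_1,\dots,x_n)$ that
vanish for $x$ outside a compact set and are annihilated by $P$ in each
$x_j$. For a fixed compact set, we give $\mathcal X$ and $\mathcal Y$ the
$C^\infty$ topology. Then $\rho_s^{\otimes n}:\mathcal X\to\mathcal Y$ is
an isomorphism. Put
\[
\mathbf T(F)=S_s(\rho_s^{\otimes n}F).
\]
On $f\otimes Eh_1\otimes\dots\otimes Eh_n$, this functional takes the value
$k(f;h_1,\dots,h_n)$. Such products span a dense subspace of $\mathcal X$,
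as we see on their Cauchy data. Therefore $\mathbf T$ is independent of $s$
and symmetric in the $x_j$. We define
\[
T(f;u_1,\dots,u_n)=\mathbf T(f\otimes u_1\otimes\dots\otimes u_n).
\]

\emph{Data on the moving slice.}
For $x=(t,y)$, let
\[
(RF)(x;\cdot)=\rho_t^{\otimes n}F(x;\cdot).
\]
The map $R:\mathcal X\to\mathcal Y$ is also an isomorphism. Its inverse
applies $U_t$ in each variable, and the solution of a Cauchy problem
depends smoothly on the initial time. So $S=\mathbf T\circ R^{-1}$ is
continuous on $\mathcal Y$. It is a distribution on $M\times\Sigma^n$ whose
support is proper over $M$.

We claim that $S$ is supported in the diagonal $\{y_1=\dots=y_n=y\}$.
Consider a point $z=(s,y^0;y_1^0,\dots,y_n^0)$ with $y_j^0\ne y^0$ for some
$j$. The points $(s,y^0)$ and $(s,y_j^0)$ have spacelike separated open
neighborhoods $N$ and $N'$. Choose a neighborhood $Z$ of $z$ so small that
every $(t,y;y_1,\dots,y_n)\in Z$ satisfies
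\[
(t,y_j)\in N'\qquad\text{and}\qquad J(t,y)\cap\Sigma_s\subset N .
\]
Let $G$ be a test function supported in $Z$, and let $F=R^{-1}G$. By the
first condition and finite propagation speed, $F$ vanishes whenever
$x_j\in N$. By the second condition and Eq.~\eqref{suppS},
$\rho_s^{\otimes n}F$ vanishes near $\supp S_s$. Hence
$S(G)=S_s(\rho_s^{\otimes n}F)=0$, as claimed.

\emph{Conclusion.}
Over the relatively compact chart $O$, a distribution supported in the
diagonal is a finite sum of transversal derivatives of distributions on the
diagonal~[\onlinecite[Theorem~2.3.5]{Hormander}]. We take these derivatives
in the variables $y_1,\dots,y_n$. For
$F=f\otimes u_1\otimes\dots\otimes u_n$, we have
\[
(RF)(t,y;y_1,\dots,y_n)=f(t,y)\bigotimes_{j}(u_j,\partial_tu_j)(t,y_j).
\]
Applying $S$ to this function gives Eq.~\eqref{Tlocal}.
\end{proof}

The coefficients can be recovered from $k$. Suppose that all the $\alpha_j$
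in Eq.~\eqref{Tlocal} lie in $\Gamma_m$. Given $p\in O$, choose test
functions $h^\gamma$ such that
$\partial^\alpha Eh^\gamma(p)=\delta_{\alpha\gamma}$ for
$\alpha,\gamma\in\Gamma_m$. Let $(b_\alpha^\gamma)$ be the inverse of the
matrix $(\partial^\alpha Eh^\gamma)$ near $p$. For $f$ supported near $p$,
\begin{equation}\label{recover}
\langle c_\alpha,f\rangle=\sum_{\gamma_1,\dots,\gamma_n}
k\big(f\,b_{\alpha_1}^{\gamma_1}\cdots b_{\alpha_n}^{\gamma_n};\,
h^{\gamma_1},\dots,h^{\gamma_n}\big).
\end{equation}
In particular, the $c_\alpha$ are unique.

\section{Characterization of the Borchers class}\label{charac}

In this section, $\Psi$ is a field which is local relative to $\phi$. We
first write it as a Wick series, and then we prove that the series
terminates.

\subsection{The Wick series of a relatively local field}

Define
\[
k_n(f;h_1,\dots,h_n)=\big(D_{h_1}\cdots D_{h_n}\Psi(f)\big)(\Omega,\Omega).
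\]
This is a finite linear combination of matrix elements of $\Psi(f)$. It is
continuous in $f$ by assumption. It is continuous in each $h_j$, because we
can let $\Psi(f)$ or $\Psi(f)^*$ act on the side where $h_j$ does not
occur. By the kernel theorem, $k_n\in\calD'(M^{n+1})$.

The $D_h$ commute, $D_{Ph}=0$, and $D_h\Psi(f)=0$ if the supports of $h$
and $f$ are spacelike separated. So Theorem~\ref{peetrethm} applies to
$k_n$ and gives forms $T_n$. We also put
$T_0(f)=\langle\Omega,\Psi(f)\Omega\rangle$.

\begin{prop}\label{series}
For every $f\in\calD(M)$, the coefficients of the symbol of $\Psi(f)$ are
\begin{equation}\label{coeff}
\Psi(f)_{l,m}(\eta_1,\dots,\eta_l;\xi_1,\dots,\xi_m)
=T_{l+m}(f;\bar u_{\eta_1},\dots,\bar u_{\eta_l},
u_{\xi_1},\dots,u_{\xi_m}).
\end{equation}
In other words, $\Psi(f)=\sum_n\wick{T_n(f;\phi,\dots,\phi)}/n!$ as forms
on $\calH_0$, with finitely many terms in each matrix element.
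\end{prop}

\begin{proof}
Fix $f$ and $n$, and consider two real multilinear maps on $\hh_0^n$:
\begin{align*}
B(\xi_1,\dots,\xi_n)&=\sum_{I\subset\{1,\dots,n\}}
\Psi(f)_{|I|,n-|I|}(\xi_I;\xi_{I^c}),\\
B'(\xi_1,\dots,\xi_n)&=T_n(f;u_{\xi_1}+\bar u_{\xi_1},\dots,
u_{\xi_n}+\bar u_{\xi_n}).
\end{align*}
By Eqs.~\eqref{multicomm} and~\eqref{real}, they agree when all the $\xi_j$
belong to $\kappa\calD(\Sigma,\bbR^2)$.

Fix all the arguments in $\hh_0$ except $\xi_j$. Then $B$ is continuous in
$\xi_j$ for the norm of $\hh$, because $\Psi(f)$ and $\Psi(f)^*$ map
$\calH_0$ into $\calH$. On the other hand, Eq.~\eqref{Tlocal} and a
partition of unity show that $B'$ is a compactly supported distribution
applied to $u_{\xi_j}+\bar u_{\xi_j}$. We apply Lemma~\ref{oneslot} for
$j=1,\dots,n$ in turn, and we obtain $B=B'$ on $\hh_0^n$.

Now replace each $\xi_j$ by $e^{i\theta_j}\xi_j$. Different subsets $I$
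contribute different characters of $(\theta_1,\dots,\theta_n)$. The
identity $B=B'$ therefore holds term by term, which is Eq.~\eqref{coeff}.
\end{proof}

From Eqs.~\eqref{coeff} and~\eqref{An0}, we get the estimate that will
bound the degree:
\begin{equation}\label{key}
|T_n(f;\bar u_{\eta_1},\dots,\bar u_{\eta_n})|
\le\sqrt{n!}\;\|\eta_1\|\cdots\|\eta_n\|\;\|\Psi(f)\Omega\|.
\end{equation}
The last factor does not depend on $n$.

\subsection{Distributions that vanish at every point}

We shall obtain bounds on the $c_\alpha$ at each point, with no uniformity
in the point. The following lemma shows that this is enough. It is an
elementary case of \L ojasiewicz's principle that a distribution with value
zero at every point is zero~\cite{Loj}.

\begin{lem}\label{vanish}
Let $O\subset\bbR^d$ be open, $c\in\calD'(O)$ and $\epsilon>0$. Assume
that, for every $p\in O$, we have $\langle c,F_{p,r}\rangle=O(r^\epsilon)$
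uniformly for $F$ in bounded subsets of $\calD(\bbR^d)$. Then $c=0$.
\end{lem}

\begin{proof}
Choose an integer $L\ge2$ such that $L^\epsilon>3^d$. Choose
$\theta\in\calD((-1,1)^d)$ with $\theta\ge0$ and
$\sum_{k\in\mathbb Z^d}\theta(x-k)=1$. Suppose that
$\langle c,f_0\rangle\ne0$. Define recursively
\[
f_j(x)=f_{j-1}(x)\,\theta(L^jx-k_j),
\]
where $k_j\in\mathbb Z^d$ maximizes $|\langle c,f_j\rangle|$. For $j\ge2$,
the support of $f_{j-1}$ lies in a cube of side $2L^{1-j}$. So at most
$(3L)^d$ choices of $k_j$ give a nonzero function, and
\[
|\langle c,f_j\rangle|\ge a\,(3L)^{-dj}
\]
for some $a>0$.

The supports of the $f_j$ are nested, compact and nonempty. Let $p$ be a
common point. For $j\ge1$, the functions $F_j(x)=f_j(p+L^{-j}x)$ are
supported in $[-2,2]^d$. For $1\le i\le j$, the $i$-th factor $\theta$ in
$F_j$ is bounded by $1$, and its derivatives of order $q$ are
$O(L^{-(j-i)q})$. By the Leibniz rule and the convergence of
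$\sum_lL^{-l}$, the $F_j$ are bounded in $\calD(\bbR^d)$.

With $r=L^{-j}$ we have $f_j=r^d(F_j)_{p,r}$. Hence
$|\langle c,f_j\rangle|\le CL^{-(d+\epsilon)j}$. This contradicts the lower
bound for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix a chart $O$. On the test functions supported in a given compact set,
the map $f\mapsto\Psi(f)\Omega$ has a closed graph, because its matrix
elements against the dense subspace $\calH_0$ are continuous. It is
therefore continuous. So there is an integer $q$ such that
$\|\Psi(f)\Omega\|\le C\|f\|_{C^q}$ for $f\in\calD(O)$, and $\Psi$ has
dimension at most $q+d$ on $O$.

Let $\Delta$ be any number for which Eq.~\eqref{defdim} holds on $O$. By
the Banach--Steinhaus theorem, at each $p$ that bound is uniform for $F$ in
bounded subsets of $\calD(\bbR^d)$.

Fix $n$, and let $c_\alpha$ be the coefficients of $T_n$ on $O$. Choose $m$
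such that all the $\alpha_j$ that occur lie in $\Gamma_m$, and put
$|\alpha|=\sum_j|\alpha_j|$. Given $p\in O$, take $B_0$, $\eta_r^\gamma$
and $b^\gamma_{\alpha,r}$ from Proposition~\ref{jets}. For
$F\in\calD(B_0)$, Eqs.~\eqref{Tlocal} and~\eqref{dual} give the identity
\[
\langle c_\alpha,F_{p,r}\rangle
=r^{|\alpha|}\sum_{\gamma_1,\dots,\gamma_n\in\Gamma_m}
T_n\Big(\big(F\,b^{\gamma_1}_{\alpha_1,r}\cdots
b^{\gamma_n}_{\alpha_n,r}\big)_{p,r};\,
\bar u_{\eta_r^{\gamma_1}},\dots,\bar u_{\eta_r^{\gamma_n}}\Big).
\]
If $F$ stays in a bounded subset of $\calD(B_0)$, so do the products
$F\prod_jb^{\gamma_j}_{\alpha_j,r}$. By Eq.~\eqref{key},
\begin{equation}\label{final}
|\langle c_\alpha,F_{p,r}\rangle|\le C\,r^{|\alpha|+n(d-2)/2-\Delta}.
\end{equation}
A fixed dilation carries any bounded subset of $\calD(\bbR^d)$ to a bounded
subset of $\calD(B_0)$. So Eq.~\eqref{final} holds uniformly on every
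bounded subset of $\calD(\bbR^d)$, with a constant that may depend on $p$.

By Lemma~\ref{vanish}, $c_\alpha=0$ whenever the exponent in
Eq.~\eqref{final} is positive. Only the terms satisfying
Eq.~\eqref{dimbound} remain. Since $d\ge3$, they are finite in number.
Proposition~\ref{series} now gives Eq.~\eqref{wickpoly}. \qed

\medskip
The bound~\eqref{dimbound} is sharp. For the massless field in the
Minkowski vacuum, each Wick monomial is homogeneous, and its dimension is
the left-hand side of Eq.~\eqref{dimbound}.

\subsection{Smooth coefficients}

\begin{proof}[Proof of Corollary~\ref{smooth}]
If $\Psi$ has smooth matrix elements, then
$f\mapsto k_n(f;h_1,\dots,h_n)$ is given by a smooth function. The
$c_\alpha$ are then smooth by Eq.~\eqref{recover}.

Conversely, we recalled in Section~\ref{setting} that an
expression~\eqref{wickpoly} with smooth coefficients defines a field. Its
matrix elements are smooth because the wave functions are. The operator
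$D_h$ acts on it by replacing one factor $\phi$ at a time by $Eh$. If the
supports of $h$ and $f$ are spacelike separated, then $Eh$ vanishes near
$\supp f$, and $D_h\Psi(f)=0$.
\end{proof}

In the Minkowski vacuum, let $\Psi$ be translation covariant. The
uniqueness of the $c_\alpha$ shows that they are constants. We thus recover
Epstein's theorem, with no assumption of Lorentz covariance or
temperedness.

\section{Transitivity of relative locality}\label{transsect}

For $\xi\in\hh$, let $W(\xi)=\exp(a^*(\xi)-a(\xi))$ be the Weyl operator,
so that $W(-iKh)=e^{-i\phi(h)}$ for real $h$. For a real subspace
$L\subset\hh$, let $\calR(L)$ be the von Neumann algebra generated by the
$W(\xi)$ with $\xi\in L$. It depends only on the closure of $L$. Araki's
duality theorem~\cite{Araki} states that
\[
\calR(L)'=\calR(L'),\qquad
L'=\{\xi\in\hh\ ;\ \mathrm{Im}\langle\zeta,\xi\rangle=0
\text{ for all }\zeta\in L\}.
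\]
For an open subset $B$ of a slice, the \emph{local algebra} of $B$ is
$\calR_B=\calR(\kappa\calD(B,\bbR^2))$.

\begin{prop}\label{affil}
Let $\Psi$ be local relative to $\phi$. Let $B$ be an open subset of a
slice $\Sigma_s$ containing $J(\supp f)\cap\Sigma_s$. Then the closure of
$\Psi(f)$ is affiliated with $\calR_B$.
\end{prop}

\begin{proof}
Put $A=\Psi(f)$ and $Q=J(\supp f)\cap\Sigma_s$. The operator $A$ is
closable because $A^*$ is densely defined. By Theorem~\ref{main} and the
compactness of $\supp f$, its symbol has finitely many nonzero
coefficients. Hence $A\Phi$ has bounded particle number for every
$\Phi\in\calH_0$.

Let $h$ be real, with support spacelike to $\supp f$. The operator
$\phi(h)$ is essentially self-adjoint on $\calH_0$. So relative locality
implies that $A\Phi$ is in the domain of its closure, and that
$\phi(h)A\Phi=A\phi(h)\Phi$. By induction, $A\phi(h)^j\Phi=\phi(h)^jA\Phi$
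for all $j$. Vectors of bounded particle number are entire for $\phi(h)$.
Summing the exponential series, we get
\[
\overline A\,e^{-i\phi(h)}\Phi=e^{-i\phi(h)}A\Phi .
\]
This holds also for $-h$, so $\overline A$ commutes with $e^{-i\phi(h)}$.

By Eq.~\eqref{slice}, every vector of
$L=\kappa\calD(\Sigma_s\setminus Q,\bbR^2)$ has the form $-iKh$ for such an
$h$. Thus $\overline A$ is affiliated with $\calR(L)'=\calR(L')$.

It remains to show that $\calR(L')\subset\calR_B$. If $\xi\in L'$, then
$\tau_\xi$ is supported in $Q$ by Eq.~\eqref{tauxi}. Take a real
$\chi\in\calD(B)$ equal to $1$ near $Q$. The vectors $\xi$ and $X_\chi\xi$
have the same data, so they are equal. By Eq.~\eqref{cutoff} and
Lemma~\ref{sobolev}, $X_\chi\xi$ is in the closure of
$\kappa\calD(B,\bbR^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Let $N$ and $N'$ be spacelike separated open neighborhoods of $\supp f$ and
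$\supp f'$. Every point of $N$ has a neighborhood $Z$ such that $J(Z)$
meets the slice through that point inside $N$, and the same holds for $N'$.
By partitions of unity, we may therefore assume that
\[
J(\supp f)\cap\Sigma_s\subset B=N\cap\Sigma_s,\qquad
J(\supp f')\cap\Sigma_{s'}\subset B'=N'\cap\Sigma_{s'}
\]
for some $s$ and $s'$. The algebras $\calR_B$ and $\calR_{B'}$ commute,
because by Eq.~\eqref{slice} their generators come from test functions
supported in $N$ and in $N'$.

Let $A$ and $A'$ be the closures of $\Psi(f)$ and $\Psi'(f')$. By
Proposition~\ref{affil}, the bounded operators $A_j=A\,1_{[0,j]}(|A|)$ and
$A_j'=A'\,1_{[0,j]}(|A'|)$ belong to $\calR_B$ and $\calR_{B'}$
respectively. Hence
\[
\langle A_j^*\Phi,A_j'\Phi'\rangle=\langle A_j'^*\Phi,A_j\Phi'\rangle
\qquad(\Phi,\Phi'\in\calH_0).
\]
As $j\to\infty$, the operators $A_j$, $A_j'$ and their adjoints converge
strongly on $\calH_0$ to $A$, $A'$ and their adjoints. The limit of this
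identity is Eq.~\eqref{rellocal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} R.~Brunetti, K.~Fredenhagen and M.~K\"ohler, The microlocal
spectrum condition and Wick polynomials of free fields on curved
spacetimes, Commun. Math. Phys. \textbf{180}, 633 (1996).

\bibitem{BF} R.~Brunetti and K.~Fredenhagen, Microlocal analysis and
interacting quantum field theories: renormalization on physical
backgrounds, Commun. Math. Phys. \textbf{208}, 623 (2000).

\bibitem{HW} S.~Hollands and R.~M.~Wald, Local Wick polynomials and time
ordered products of quantum fields in curved spacetime, Commun. Math. Phys.
\textbf{223}, 289 (2001).

\bibitem{Borchers} H.-J.~Borchers, \"Uber die Mannigfaltigkeit der
interpolierenden Felder zu einer kausalen $S$-Matrix, Nuovo Cimento
\textbf{15}, 784 (1960).

\bibitem{Epstein} H.~Epstein, On the Borchers class of a free field, Nuovo
Cimento \textbf{27}, 886 (1963).

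\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and
Statistics, and All That} (Benjamin, New York, 1964).

\bibitem{KM} I.~Khavkine and V.~Moretti, Analytic dependence is an
unnecessary requirement in renormalization of locally covariant QFT,
Commun. Math. Phys. \textbf{344}, 581 (2016).

\bibitem{KMM} I.~Khavkine, A.~Melati and V.~Moretti, On Wick polynomials of
boson fields in locally covariant algebraic QFT, Ann. Henri Poincar\'e
\textbf{20}, 929 (2019).

\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Smoothness of time functions
and the metric splitting of globally hyperbolic spacetimes, Commun. Math.
Phys. \textbf{257}, 43 (2005).

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave Equations on
Lorentzian Manifolds and Quantization} (EMS, Z\"urich, 2007).

\bibitem{KW} B.~S.~Kay and R.~M.~Wald, Theorems on the uniqueness and
thermal properties of stationary, nonsingular, quasifree states on
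spacetimes with a bifurcate Killing horizon, Phys. Rep. \textbf{207}, 49
(1991).

\bibitem{Rad} M.~J.~Radzikowski, Micro-local approach to the Hadamard
condition in quantum field theory on curved space-time, Commun. Math. Phys.
\textbf{179}, 529 (1996).

\bibitem{SV} H.~Sahlmann and R.~Verch, Microlocal spectrum condition and
Hadamard form for vector-valued quantum fields in curved spacetime, Rev.
Math. Phys. \textbf{13}, 1203 (2001).

\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Singularity
structure of the two-point function in quantum field theory in curved
spacetime, II, Ann. Phys. \textbf{136}, 243 (1981).

\bibitem{FH} K.~Fredenhagen and R.~Haag, Generally covariant quantum field
theory and scaling limits, Commun. Math. Phys. \textbf{108}, 91 (1987).

\bibitem{Jaffe} A.~Jaffe, Entire functions of the free field, Ann. Phys.
\textbf{32}, 127 (1965).

\bibitem{FHe} K.~Fredenhagen and J.~Hertel, Local algebras of observables
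and pointlike localized fields, Commun. Math. Phys. \textbf{80}, 555
(1981).

\bibitem{Bostelmann} H.~Bostelmann, Phase space properties and the short
distance structure in quantum field theory, J. Math. Phys. \textbf{46},
052301 (2005).

\bibitem{Verch} R.~Verch, Continuity of symplectically adjoint maps and the
algebraic structure of Hadamard vacuum representations for quantum fields
on curved spacetime, Rev. Math. Phys. \textbf{9}, 635 (1997).

\bibitem{Peetre} J.~Peetre, Une caract\'erisation abstraite des
op\'erateurs diff\'erentiels, Math. Scand. \textbf{7}, 211 (1959);
\textbf{8}, 116 (1960).

\bibitem{BDF} R.~Brunetti, M.~D\"utsch and K.~Fredenhagen, Perturbative
algebraic quantum field theory and the renormalization groups, Adv. Theor.
Math. Phys. \textbf{13}, 1541 (2009).

\bibitem{BDLR} C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux and K.~Rejzner,
Properties of field functionals and characterization of local functionals,
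J. Math. Phys. \textbf{59}, 023508 (2018).

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, 2nd ed. (Springer, Berlin, 1990).

\bibitem{Loj} S.~\L ojasiewicz, Sur la valeur et la limite d'une
distribution en un point, Studia Math. \textbf{16}, 1 (1957).

\end{thebibliography}

\end{document}
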